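\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sI}{\mathsf I}
\newcommand{\sS}{\mathsf S}
\newcommand{\sk}{\mathsf k}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\cf}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of near-critical Ising bosonization]{A short proof of bosonization for the near-critical Ising model}
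\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park, Virtanen and Webb proved that the doubled correlations of the primary fields of the near-critical Ising model are correlations of the sine-Gordon model at the free fermion point. We give a short proof of their theorem, for all primary fields and for every smooth compactly supported mass.

On the sine-Gordon side, a Girsanov transform leads to an ordinary differential equation that can be solved for complex couplings. This takes the place of the Mayer expansion. On the Ising side, all correlations are read off from one resolvent. A weak continuity argument shows that the Taylor coefficients in the mass need only be compared at separated points, where they agree by bosonization of the critical model.
\end{abstract}

\subjclass[2020]{Primary 82B20, 81T40, 60G60; Secondary 30E25, 81T08}
\keywords{Bosonization; sine-Gordon model; Ising model}

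\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
Coleman \cite{Coleman} predicted that a free massive Dirac fermion in two dimensions is equivalent to the sine-Gordon model at $\beta=4\pi$, and Bauerschmidt and Webb \cite{BW} proved this in the plane. Two independent near-critical Ising models make up one such fermion, so squared Ising correlations should be sine-Gordon correlations \cite{ZI}. At criticality this was proved in \cite{BIVW}, for the scaling limits constructed in \cite{CHI,CHI2}. Park, Virtanen and Webb \cite{PVW} proved the off-critical statement in a bounded domain. Their theorem has since been applied to near-critical dimers \cite{BMR}.

The proof in \cite{PVW} is the only one we know of. It shows that both sides are analytic in the mass and compares their Taylor coefficients at zero, a plan that goes back to \cite{BW}. It needs an iterated Mayer expansion \cite{BK,BB}, a priori estimates for massive holomorphic spinors, derivatives of these spinors in their branch points, and a series of identities for sums over partitions. We keep the plan and the definitions of \cite{PVW}, but use none of these tools and no result proved there. Three observations replace them.

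First, the renormalized partition function is an average over the solution of an ordinary differential equation with an integrable Lipschitz constant. For real couplings this representation is known. It rests on the martingale method of Lacoin, Rhodes and Vargas \cite{LRV}, carried out in two dimensions in \cite{BRV}, and it is the formula used by Meyer \cite{Meyer} following \cite{GM}. These papers go well beyond $4\pi$. We observe that the equation can also be solved for nearly real couplings, with deterministic bounds. This gives analyticity, and convergence that is uniform over bounded sets of test functions.

Second, this uniformity makes the Taylor coefficients weakly continuous in the test functions. Any test functions are weak limits of test functions with disjoint supports. We therefore never estimate a sine-Gordon cumulant near a diagonal.

Third, critical bosonization itself supplies the bounds on the critical Ising kernel that are needed to apply the Fredholm alternative. The resulting resolvent gives all spin-weighted correlations. We obtain the pure spin correlations by integrating the energy density in the mass, which makes their consistency automatic.

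\subsection{The Ising model and its double}\label{sec:isingdef}
Throughout, $\Omega\subset\C$ is a bounded simply connected domain with smooth boundary, and the mass $\alpha\in C_c^\infty(\Omega)$ is real. We recall from \cite[Sections 6 and 7]{PVW} how the correlations of the spin $\sigma$, disorder $\mu$, fermions $\psi,\psi^*$ and energy $\epsilon$ are defined, with plus boundary conditions. We write $\cf{X;X'}=\cf{XX'}-\cf X\cf{X'}$.

Let $A\subset\Omega$ be finite and $\sigma_A=\prod_{a\in A}\sigma_a$. A \emph{spinor} is a function on the double cover of $\Omega\setminus A$, branched at each point of $A$, that has opposite values on the two sheets. It is \emph{$\alpha$-holomorphic} where $\bar\partial f=-i\alpha\bar f$. Consider the following conditions.
\begin{itemize}
\item[(RH)] $f$ is continuous up to $\partial\Omega$, where $\bar f=\tau f$ for the counterclockwise unit tangent $\tau$.
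\item[(S)] $e^{-i\pi/4}\sqrt{z-a}\,f(z)$ has a real limit as $z\to a$.
\item[(D)] $-e^{i\pi/4}\sqrt{z-a}\,f(z)\to1$ as $z\to a$.
\item[(F)] $(z-w)f(z)\to\bar\eta$ as $z\to w$.
\end{itemize}
Put $\psi^{[\eta]}=\frac12(\bar\eta\psi+\eta\psi^*)$. Complex conjugation of a correlation exchanges $\psi$ and $\psi^*$. The \emph{basic correlations}
\begin{equation}\label{eq:basic}
z\mapsto\frac{\cf{\sigma_A\psi_z\psi_w^{[\eta]}}_\alpha}{\cf{\sigma_A}_\alpha},\qquad
z\mapsto\frac{\cf{\sigma_{A\setminus a}\,\mu_a\psi_z}_\alpha}{\cf{\sigma_A}_\alpha}
\end{equation}
are the spinors that are $\alpha$-holomorphic off the insertion points and satisfy (RH) and the following. The first has (F) at $w$ and (S) on $A$. The second has (D) at $a$ and (S) on $A\setminus a$.

Spin-weighted correlations of more fermions are Pfaffians of the two-point ones, and vanish for an odd number of fermions. Disorders and energies are inserted through the limits
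\begin{equation}\label{eq:fusion}
\mu_a=\lim_{z\to a}e^{-i\pi/4}\sqrt{z-a}\,\sigma_a\psi_z,\qquad
\epsilon_w=\frac i2\lim_{z\to w}\Big(\psi_z\psi_w^*+\frac1\pi\int\alpha(x)\cf{\psi_z\psi_w^*;\epsilon_x}_0\,dx\Big).
\end{equation}
Finally, let $f$ be the second spinor in \eqref{eq:basic}, and define $\cA^\alpha(a)$ by
\begin{equation}\label{eq:defA}
-e^{i\pi/4}\sqrt{z-a}\,f(z)=1+2\alpha(a)|z-a|+2\cA^\alpha(a)(z-a)+o(|z-a|).
\end{equation}
The pure spin correlations are determined by $\cf1_\alpha=1$ and
\begin{equation}\label{eq:defspin}
\frac{\cf{\sigma_A}_\alpha}{\cf{\sigma_A}_0}=\frac{\cf{\sigma_{A\setminus a}}_\alpha}{\cf{\sigma_{A\setminus a}}_0}\exp\Re\int_{\partial\Omega}^a\big(\cA^\alpha(a')-\cA^0(a')\big)\,da'.
\end{equation}
To say that the correlations \emph{exist} means that the problems \eqref{eq:basic} have unique solutions, that the fermions anticommute, that \eqref{eq:fusion} and \eqref{eq:defA} make sense, and that \eqref{eq:defspin} does not depend on the path, on its starting point, or on the order in which the spins are added.

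The double model consists of two independent copies, the second marked by tildes. Put $\cE=\epsilon+\tilde\epsilon$. If $X$ is a product of spins, disorders and fermions, then by definition
\begin{equation}\label{eq:double}
\Big\langle X\widetilde X\prod_{y\in Y}\cE_y\Big\rangle_\alpha=\sum_{S\subset Y}\Big\langle X\prod_{y\in S}\epsilon_y\Big\rangle_\alpha\Big\langle X\prod_{y\in Y\setminus S}\epsilon_y\Big\rangle_\alpha .
\end{equation}

\subsection{The sine-Gordon model}
Let $p_t$ be the kernel of $e^{t\Delta}$ on $\Omega$ with Dirichlet boundary conditions. Let $\varphi_\delta$ be the centered Gaussian field with covariance $C_\delta=\int_\delta^\infty p_t\,dt$. (Our $\delta$ is the $\varepsilon^2$ of \cite{PVW}.) With $\gamma_E$ the Euler constant, set
\[
\wick{e^{i\gamma\varphi_\delta}}=\big(e^{\gamma_E}/4\delta\big)^{\gamma^2/8\pi}e^{i\gamma\varphi_\delta},
\]
and define Wick ordered sines and cosines by linearity. For real $\rho\in C_c^\infty(\Omega)$, let $\cf\cdot_{\rho,\delta}$ be the expectation for the law of $\varphi_\delta$ tilted by $\exp\int\rho\,\wick{\cos\sqrt{4\pi}\varphi_\delta}$ and normalized. Let $\Gamma_\delta(x,y)$ be the Gaussian covariance of $\wick{\cos\sqrt{4\pi}\varphi_\delta}$ at $x$ and $y$. As an observable, this cosine is further renormalized to
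\[
[\cos\sqrt{4\pi}\varphi_\delta(y)]_\rho=\wick{\cos\sqrt{4\pi}\varphi_\delta(y)}-\int\Gamma_\delta(y,x)\rho(x)\,dx .
\]

\subsection{Main results}
Fix fields $\cO_1,\dots,\cO_k$ from the top row of Table~\ref{tab}, with repetitions allowed, and let $\widehat\cO_i$ be the field below $\cO_i$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\sigma\tilde\sigma$&$\mu\tilde\mu$&$\cE=\epsilon+\tilde\epsilon$&$\psi\tilde\psi$&$\psi^*\tilde\psi^*$\\
\hline
$\sqrt2\,\wick{\cos\sqrt\pi\varphi}$&$\sqrt2\,\wick{\sin\sqrt\pi\varphi}$&$2[\cos\sqrt{4\pi}\varphi]_\rho$&$4i\sqrt\pi\,\partial\varphi$&$-4i\sqrt\pi\,\bar\partial\varphi$\\
\hline
\end{tabular}
\medskip
\caption{Double Ising fields and their sine-Gordon partners.}\label{tab}
\end{table}

For distinct points $y=(y_1,\dots,y_k)$, and for test functions $F=(F_1,\dots,F_k)$ in $C_c^\infty(\Omega)$ with disjoint supports, put
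\[
\sI_\alpha(y)=\Big\langle\prod_i\cO_i(y_i)\Big\rangle_\alpha,\qquad
\sS_\rho(F)=\lim_{\delta\to0}\Big\langle\prod_i\widehat\cO_i(F_i)\Big\rangle_{\rho,\delta},
\]
where $\widehat\cO_i(F_i)=\int F_i\widehat\cO_i$ is built from $\varphi_\delta$.

\begin{theorem}[{\cite[Theorem 1.1]{PVW}}]\label{th:main}
For every real $\alpha\in C_c^\infty(\Omega)$, the correlation $\sI_\alpha$ exists and is continuous, the limit $\sS_{-2\alpha/\pi}(F)$ exists, and
\[
\sS_{-2\alpha/\pi}(F)=\int_{\Omega^k}\sI_\alpha(y)\prod_iF_i(y_i)\,dy .
\]
\end{theorem}

Thus, as in \cite{PVW}, the sine-Gordon correlation is constructed as a distribution off the diagonals and is then identified with a continuous function. We do not revisit the further results of \cite{PVW} on masses that reach the boundary.

Like \cite{PVW}, we take the critical theory as known. We use the basic properties of the critical correlations listed in Section~\ref{sec:crit}, and the following identity.

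\begin{proposition}[{\cite[Theorem 1.1, Remarks 2.11 and 2.16]{BIVW}}]\label{pr:crit}
At distinct points, $\sI_0$ equals the Gaussian free field correlation of the fields $\widehat\cO_i$ with $\rho=0$, as given by \eqref{eq:gff} below.
\end{proposition}

As pointed out in \cite{PVW}, the constant in the energy entry is misprinted in \cite[Remark 2.11]{BIVW}. The one in Table~\ref{tab} can be checked in the half-plane, where $\cf{\epsilon_z}_0$ and $\cf{\wick{\cos\sqrt{4\pi}\varphi(z)}}$ both equal $1/(2\Im z)$.

The Taylor coefficients of the two models will be expressed through the same kernel. Take further distinct points $x=(x_1,\dots,x_n)$ and commuting variables $s_1,\dots,s_n$ with $s_j^2=0$. Define
\begin{equation}\label{eq:kernel}
\sk_n(y;x)=\text{coefficient of $s_1\cdots s_n$ in }\
\frac{\big\langle\prod_i\cO_i^\circ(y_i)\prod_j(1+s_j\cE_{x_j})\big\rangle_0}{\big\langle\prod_j(1+s_j\cE_{x_j})\big\rangle_0},
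\end{equation}
where $\cE_y^\circ=\cE_y-\sum_js_j\cf{\cE_y;\cE_{x_j}}_0$ and $\cO^\circ=\cO$ for the other fields. Let $\widehat\sk_n$ be the same expression formed with the partner fields and the Gaussian free field. Proposition~\ref{pr:crit} gives $\widehat\sk_n=\sk_n$.

\begin{theorem}\label{th:ising}
Let $\mathcal Y$ be a compact set of configurations of distinct points, and put $\lambda=-\alpha/\pi$.
\begin{enumerate}
\item The Ising correlations exist, and $\sI_\alpha$ is continuous.
\item The map $(y,m)\mapsto\sI_{m\alpha}(y)$ extends continuously to the product of $\mathcal Y$ with a complex neighborhood of $\R$, and the extension is holomorphic in $m$.
\item For compact $K\subset\Omega$, the kernel $\sk_n$ is integrable over $\mathcal Y\times K^n$, and
\[
\partial_m^n\big|_{m=0}\,\sI_{m\alpha}(y)=\int\sk_n(y;x)\prod_j\lambda(x_j)\,dx .
\]
\end{enumerate}
\end{theorem}

On the sine-Gordon side we consider the mixed derivatives
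\[
T_n(F;\rho_1,\dots,\rho_n)=\partial_{s_1}\cdots\partial_{s_n}\big|_{s=0}\,\sS_{2\sum_js_j\rho_j}(F),
\]
where the $s_j$ are ordinary real numbers. The \emph{vertex arguments} of $T_n$ are the $\rho_j$ and those $F_i$ that test a sine or a cosine. By \emph{weak convergence} of these arguments we mean weak-$*$ convergence of sequences in $L^\infty$, with all supports in a fixed compact set, and with the supports of the $F_i$ in fixed disjoint compact sets.

\begin{theorem}\label{th:sg}
\leavevmode
\begin{enumerate}
\item The limit $\sS_\rho(F)$ exists. It is real analytic in $\rho$ on every finite-dimensional space of real test functions.
\item The form $T_n$ is continuous under joint weak convergence of its vertex arguments.
\item If the vertex arguments have pairwise disjoint supports, then
\begin{equation}\label{eq:T}
T_n(F;\rho_1,\dots,\rho_n)=\int\widehat\sk_n(y;x)\prod_iF_i(y_i)\prod_j\rho_j(x_j)\,dy\,dx .
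\end{equation}
\end{enumerate}
\end{theorem}

We will twice use the following fact. The integral of an $L^1$ kernel against a tensor product is continuous under joint weak convergence of the factors. This is clear for product kernels, and follows in general by density.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that \eqref{eq:T} holds without the assumption on the supports. Choose smooth periodic functions $\chi_1,\chi_2,\dots$ on $\R$, one for each vertex argument, with mean one and pairwise disjoint supports. Multiply the $l$-th vertex argument by $\chi_l(N\Re z)$. The new arguments have disjoint supports, so \eqref{eq:T} holds for them. As $N\to\infty$ they converge weakly to the original ones, by the Riemann--Lebesgue lemma. The left side of \eqref{eq:T} converges by Theorem~\ref{th:sg}(2). The right side converges because $\widehat\sk_n=\sk_n$ is integrable, by Theorem~\ref{th:ising}(3).

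Now take every $\rho_j$ equal to $\lambda=-\alpha/\pi$. Then \eqref{eq:T} says that the functions
\[
m\mapsto\sS_{2m\lambda}(F)\qquad\text{and}\qquad m\mapsto\int\sI_{m\alpha}(y)\prod_iF_i(y_i)\,dy
\]
have the same derivatives at $0$. Both are real analytic on $\R$, so they agree at $m=1$.
\end{proof}

\subsection{Structure of the article}
Section~\ref{sec:gff} collects standard facts about the free field. Section~\ref{sec:Z} treats the renormalized partition function, and Section~\ref{sec:sg} deduces Theorem~\ref{th:sg}. Section~\ref{sec:basic} constructs the spin-weighted Ising correlations. Section~\ref{sec:coef} computes their Taylor coefficients, treats the pure spins, and proves Theorem~\ref{th:ising}. From now on $K\subset\Omega$ is a compact set containing the supports of all test functions and masses under consideration. Positive constants $c,C$ may depend on $K$ and may change from line to line.

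\section{The Gaussian Free Field and the Heat Kernel}\label{sec:gff}

Write $G(x,y)=\int_0^\infty p_t(x,y)\,dt=-\frac1{2\pi}\log|x-y|+g(x,y)$ for the Green's function. Let $\bar p_t$ be the heat kernel of the plane, and let $q_t(x)=t^{-1}e^{-ct-c|x|^2/t}$ with $c>0$ small.

\begin{lemma}\label{le:heat}
For $t>0$, $x,y\in K$ and $z,z'\in\Omega$,
\begin{gather}
0\le p_t(z,z')\le\min\{\bar p_t(z,z'),\,Cq_t(z-z')\},\label{eq:h1}\\
|p_t(x,z)-p_t(y,z)|\le C\,\frac{|x-y|}{\sqrt t}\,\big(q_t(x-z)+q_t(y-z)\big),\label{eq:h2}\\
C_t(x,x)=\frac1{4\pi}\log\frac{e^{\gamma_E}}{4t}+g(x,x)+O(t).\label{eq:h3}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from the maximum principle and, for $t\ge1$, from the spectral gap. For the second, put $r=\frac14\min\{\sqrt t,\operatorname{dist}(K,\partial\Omega)\}$. If $|x-y|\ge r$, use \eqref{eq:h1}. Otherwise apply the interior gradient estimate for the heat equation on $[t-4r^2,t]\times B(x,2r)$, and then \eqref{eq:h1}. This gives \eqref{eq:h2} with $r$ in place of $\sqrt t$, and the difference is absorbed by decreasing $c$.

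By the maximum principle, $0\le\bar p_t-p_t\le C$ on $K\times K$. Hence
\[
G(x,y)-C_t(x,y)=\frac1{4\pi}\int_{|x-y|^2/4t}^\infty\frac{e^{-s}}s\,ds+O(t).
\]
Since $\int_u^\infty e^{-s}s^{-1}ds=-\log u-\gamma_E+o(1)$ as $u\to0$, letting $y\to x$ gives \eqref{eq:h3}.
\end{proof}

The free field correlations at distinct points are
\begin{multline}\label{eq:gff}
\Big\langle\prod_j\wick{e^{i\gamma_j\varphi(x_j)}}\prod_l\varphi(z_l)\Big\rangle
=\exp\Big(-\sum_{j<j'}\gamma_j\gamma_{j'}G(x_j,x_{j'})-\frac12\sum_j\gamma_j^2g(x_j,x_j)\Big)\\
\times\sum_{\text{partial pairings}}\ \prod_{\{l,l'\}\text{ paired}}G(z_l,z_{l'})\prod_{l\text{ unpaired}}\Big(i\sum_j\gamma_jG(z_l,x_j)\Big).
\end{multline}
Correlations of $\partial\varphi$ and $\bar\partial\varphi$ are obtained by differentiating in the $z_l$.

\begin{lemma}\label{le:gff}
Consider a product of smeared Wick exponentials and smeared first derivatives of $\varphi_\delta$. Suppose that the test functions of the exponentials have disjoint supports, and so do those of the derivatives. As $\delta\to0$, the Gaussian expectation of the product converges to the integral of the corresponding free field correlation against the test functions. This integral converges absolutely.
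\end{lemma}

\begin{proof}
Move the derivatives onto the test functions. By \eqref{eq:h3}, the expectation is given by \eqref{eq:gff} with $C_\delta$ in place of $G$ and with $g+O(\delta)$ in place of $g$. The exponential factor is bounded on the supports, and $0\le C_\delta\uparrow G$. So dominated convergence applies. In each term, each $z_l$ occurs in one factor $G$, and $\nabla G$ is locally integrable. We may therefore move the derivatives back.
\end{proof}

\section{The Renormalized Partition Function}\label{sec:Z}

A \emph{source} is a quadruple $J=(f,h,\tilde h,\rho)$ of bounded complex functions on $K$, with the supremum norm. For $0<\delta\le1$ put
\begin{gather*}
H_\delta(J)=\int_K\Big(f\varphi_\delta+h\,\wick{\cos\sqrt\pi\varphi_\delta}+\tilde h\,\wick{\sin\sqrt\pi\varphi_\delta}+\rho\,\wick{\cos\sqrt{4\pi}\varphi_\delta}\Big),\\
B_\delta(J,J')=\iint\rho(x)\rho'(y)\Gamma_\delta(x,y)\,dx\,dy,\qquad
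\cZ_\delta(J)=e^{-B_\delta(J,J)/2}\,\E\,e^{H_\delta(J)}.
\end{gather*}
Generating functions of this kind are used in \cite{BW,PVW}. Each $\cZ_\delta$ is an entire function of $J$.

\begin{proposition}\label{pr:Z}
For every $M$ there is $r>0$ such that, on the tube $\{\|\Re J\|<M,\ \|\Im J\|<r\}$, the functions $\cZ_\delta$ are uniformly bounded and converge uniformly as $\delta\to0$. On the real points of the tube they are bounded below by a positive constant.
\end{proposition}

\subsection{The potential to second order}
For $t\ge\delta$ let $Q_t=C_\delta-C_t$ and $w_t(x)=(e^{\gamma_E}/4\delta)^{1/8}e^{-\pi Q_t(x,x)/2}$. By \eqref{eq:h3}, on $K$,
\begin{equation}\label{eq:w}
w_t(x)=e^{\frac\pi2(C_t(x,x)-g(x,x))+O(\delta)}\le C(1+t^{-1/8}).
\end{equation}
For $\phi\in C(\overline\Omega;\C)$ define
\begin{align*}
U_t(\phi)&=\int_K\big(f\phi+w_th\cos\sqrt\pi\phi+w_t\tilde h\sin\sqrt\pi\phi\big),\qquad
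X_t(\phi)=\int_K\rho\,w_t^4\cos\sqrt{4\pi}\phi,\\
N_t(\phi)&=\frac14\sum_\pm\iint(\rho w_t^4)(x)\,(\rho w_t^4)(y)\,\big(e^{\mp4\pi Q_t(x,y)}-1\big)\cos\sqrt{4\pi}\big(\phi(x)\pm\phi(y)\big)\,dx\,dy .
\end{align*}
Write $\varphi_\delta$ as $\varphi_t$ plus an independent field with covariance $Q_t$. A Gaussian computation shows that, for real $J$,
\begin{equation}\label{eq:cond}
(U_t+X_t)(\varphi_t)=\E[H_\delta(J)\mid\varphi_t],\qquad
2N_t(\varphi_t)=\operatorname{Var}\big(X_\delta(\varphi_\delta)\mid\varphi_t\big).
\end{equation}
Let $V_t=U_t+X_t+N_t$, and let $\nabla$ denote the $L^2$ gradient in $\phi$. Set
\[
u_t=e^{t\Delta/2}\nabla X_t,\qquad v_t=e^{t\Delta/2}\nabla V_t,\qquad
b_t=e^{t\Delta/2}v_t,\qquad R_t=\frac12\int_\Omega(v_t^2-u_t^2).
\]
These are holomorphic functions of $(\phi,J)$. We put $b_t=0$ and $R_t=0$ for $t<\delta$.

\begin{lemma}\label{le:drift}
On the set $\{\|\Im\phi\|_\infty\le2,\ \|J\|\le M+2\}$ we have, uniformly in $\delta$,
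\[
\|b_t\|_\infty+|R_t|\le\ell(t):=Ct^{-5/8}e^{-ct}.
\]
For each fixed $t$, both $b_t$ and $R_t$ converge uniformly on this set as $\delta\to0$.
\end{lemma}

\begin{proof}
All sines and cosines are bounded on this set. By \eqref{eq:h1} and \eqref{eq:w},
\[
\|u_t\|_\infty\le Ct^{-1/2}e^{-ct},\qquad\|e^{t\Delta/2}\nabla U_t\|_\infty\le Ct^{-1/8}e^{-ct}.
\]
The rest of $v_t$ is $n_t=e^{t\Delta/2}\nabla N_t$. Its value at $z$ is obtained from the formula for $N_t$ by replacing the cosine with
\[
-\sqrt{4\pi}\,\sin\sqrt{4\pi}\big(\phi(x)\pm\phi(y)\big)\,\big(p_{t/2}(x,z)\pm p_{t/2}(y,z)\big).
\]
Put $d=|x-y|/\sqrt t$. By \eqref{eq:h1}, $0\le4\pi Q_t(x,y)\le\int_{d^2/4}^\infty e^{-s}s^{-1}ds$, and so
\[
0\le1-e^{-4\pi Q_t}\le Ce^{-d^2/4},\qquad0\le e^{4\pi Q_t}-1\le Cd^{-2}e^{-d^2/4}.
\]
The second bound is not integrable. However, it multiplies a difference of heat kernels, which gains a factor $d$ by \eqref{eq:h2}. (This is the usual dipole cancellation; see \cite{BB,BW}.) Hence
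\[
|n_t(z)|\le C(1+t^{-1})\iint(1+d^{-1})e^{-d^2/4}\,q_{t/2}(x-z)\,dx\,dy\le Ce^{-ct}.
\]
Thus $\|v_t-u_t\|_\infty\le Ct^{-1/8}e^{-ct}$ and $\|v_t\|_\infty\le Ct^{-1/2}e^{-ct}$, which gives the bound.

Now fix $t$. As $\delta\to0$, $w_t$ converges uniformly and $Q_t$ converges pointwise off the diagonal. The integrand of $n_t(z)$ is at most a constant times $|x-y|^{-1}$, uniformly in $z$, $\phi$ and $J$. Dominated convergence gives the last claim.
\end{proof}

By Cauchy's estimate, $b_t$ and $R_t$ are Lipschitz in $(\phi,J)$ on $\{\|\Im\phi\|_\infty\le1,\ \|J\|\le M+1\}$, with constant $C\ell(t)$. Note that $\ell$ is integrable on $(0,\infty)$.

\subsection{The Girsanov transform}
Realize all the fields together as $\varphi_t=\int_t^\infty e^{s\Delta/2}\,dW_s$, where $W$ is a cylindrical Brownian motion in $L^2(\Omega)$. This is a continuous process in $H^2(\Omega)\subset C(\overline\Omega)$ for $0<t\le\infty$, with $\varphi_\infty=0$. We let time run from $\infty$ down to $\delta$; the substitution $t\mapsto1/t$ restores the usual direction. We use It\^o's formula and Girsanov's theorem in Hilbert space \cite[Chapters 4 and 10]{DZ}. Consider the ordinary differential equation
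\begin{equation}\label{eq:ode}
\Phi_t=\int_t^\infty b_s(\varphi_s+\Phi_s)\,ds .
\end{equation}
For real $J$ it has a unique real solution for every sample path, by the Lipschitz bound. The next formula is the one of \cite{LRV,Meyer}, in our setting.

\begin{lemma}\label{le:girsanov}
For real $J$,
\begin{equation}\label{eq:rep}
\cZ_\delta(J)=e^{\E H_\delta(J)}\;\E\exp\int_0^\infty R_t(\varphi_t+\Phi_t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Here $u_s,v_s,R_s$ are evaluated at $\varphi_s$. The process $X_t(\varphi_t)$ is a martingale with bracket $\int_t^\infty\|u_s\|_2^2\,ds$. By \eqref{eq:cond}, $2N_t(\varphi_t)$ is the conditional expectation of the remaining bracket $\int_\delta^t\|u_s\|_2^2\,ds$. Therefore $V_t(\varphi_t)+\frac12\int_t^\infty\|u_s\|_2^2\,ds$ is a martingale, and by It\^o's formula its differential is $(v_t,dW_t)$. We have $V_\delta(\varphi_\delta)=H_\delta(J)$ and $V_\infty(0)=\E H_\delta(J)+\frac12B_\delta(J,J)$. Hence
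\[
H_\delta(J)-\E H_\delta(J)-\tfrac12B_\delta(J,J)
=\Big[\int_\delta^\infty(v_s,dW_s)-\frac12\int_\delta^\infty\|v_s\|_2^2\,ds\Big]+\int_\delta^\infty R_s\,ds .
\]
For fixed $\delta$ the integral $\int_\delta^\infty\|v_s\|_2^2\,ds$ is bounded, so the exponential of the term in square brackets is a probability density. Under this density, $\varphi_t'=\varphi_t-\int_t^\infty b_s(\varphi_s)\,ds$ has the original law of $\varphi$. By uniqueness, $\varphi-\varphi'$ is the solution of \eqref{eq:ode} driven by $\varphi'$. This gives \eqref{eq:rep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:Z}]
Fix a sample path and a complex $J$ in the tube, with $r\le1$. Solve \eqref{eq:ode} in $C(\overline\Omega;\C)$, starting from $t=\infty$. As long as $\|\Im\Phi_t\|_\infty\le1$, Gronwall's inequality gives
\[
\|\Phi_t^J-\Phi_t^{\Re J}\|_\infty\le C\|\Im J\|,
\]
where $C$ depends on neither $\delta$ nor the sample path. Choose $r$ with $Cr\le\frac12$. Since $\Phi^{\Re J}$ is real, the solution never leaves the strip $\|\Im\Phi\|_\infty\le\frac12$. It therefore exists for all $t$. It is holomorphic in $J$, because the vector field is holomorphic.

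The exponent in \eqref{eq:rep} is now bounded by $\int\ell$. So the right side of \eqref{eq:rep} is holomorphic and uniformly bounded on the tube, and is bounded below at real points. By the identity theorem, \eqref{eq:rep} holds on the whole tube.

Finally, compare two cutoffs $\delta,\delta'$, which we show as superscripts. Gronwall's inequality gives
\[
\sup_t\|\Phi_t^\delta-\Phi_t^{\delta'}\|_\infty\le C\int_0^\infty\sup_{\phi,J}\|b_t^\delta-b_t^{\delta'}\|_\infty\,dt,
\]
with the supremum over the set in Lemma~\ref{le:drift}. By that lemma and dominated convergence, the right side tends to $0$ as $\delta,\delta'\to0$. The same holds for $\int\sup|R_t^\delta-R_t^{\delta'}|\,dt$. So the exponent in \eqref{eq:rep} converges, uniformly in $J$ and in the sample path. The term $\E H_\delta(J)=\int(hw_\infty+\rho w_\infty^4)$ converges uniformly by \eqref{eq:w}.
\end{proof}

\section{The sine-Gordon Correlations -- Proof of Theorem~\ref{th:sg}}\label{sec:sg}

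\begin{proof}[Proof of Theorem~\ref{th:sg}]
Let $J_\rho=(0,0,0,\rho)$. Each observable has the form
\[
\widehat\cO_i(F_i)=H_\delta(J_i)-B_\delta(J_i,J_\rho),
\]
where $J_i$ has a single nonzero component, a multiple of $F_i$, $\partial F_i$ or $\bar\partial F_i$. Expanding the quadratic form in the definition of $\cZ_\delta$, we get
\begin{equation}\label{eq:gen}
\Big\langle\prod_i\widehat\cO_i(F_i)\Big\rangle_{\rho,\delta}
=\partial_{t_1}\cdots\partial_{t_k}\Big|_{t=0}\ e^{\sum_{i<j}t_it_jB_\delta(J_i,J_j)}\,\frac{\cZ_\delta(J_\rho+\sum_it_iJ_i)}{\cZ_\delta(J_\rho)} .
\end{equation}
The terms $t_i^2B_\delta(J_i,J_i)$ have been dropped, since they do not affect this derivative.

The kernel $\Gamma_\delta$ converges locally uniformly off the diagonal. So $B_\delta(J_i,J_j)$ converges for $i\ne j$, uniformly over bounded sources supported in fixed disjoint compact sets. By Proposition~\ref{pr:Z} and Cauchy's estimate, $|\cZ_\delta(J_\rho)|$ is bounded below on a complex ball in $L^\infty(K)$ around any real $\rho$. Cauchy's formula in the $t_i$ now shows that the right side of \eqref{eq:gen} converges on a smaller ball. The convergence is uniform in $\rho$ and over such sources $J_i$. This proves (1).

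Let $T_{n,\delta}$ be defined like $T_n$, but before the limit is taken. By Cauchy's formula in the $s_j$, we have $T_{n,\delta}\to T_n$ uniformly over bounded sets of vertex arguments with supports as in (2). On the other hand, $T_{n,\delta}$ is explicit. Put $\widehat\cE=2\,\wick{\cos\sqrt{4\pi}\varphi_\delta}$. Then $T_{n,\delta}$ is the coefficient of $s_1\cdots s_n$ in
\[
\frac{\E\big[\prod_i\widehat\cO_i(F_i)\prod_j(1+s_j\widehat\cE(\rho_j))\big]}{\E\big[\prod_j(1+s_j\widehat\cE(\rho_j))\big]},
\]
where an energy observable is $\widehat\cE(F_i)-\sum_js_j\operatorname{Cov}(\widehat\cE(F_i),\widehat\cE(\rho_j))$. This coefficient is a finite sum of products of Gaussian moments, and each test function occurs exactly once in each product.

In particular, $T_{n,\delta}$ has a bounded kernel in the vertex arguments, so it is weakly continuous in them. Weakly convergent sequences are bounded, so the uniform limit $T_n$ is weakly continuous too. This proves (2). If the vertex arguments have disjoint supports, Lemma~\ref{le:gff} applies to each moment. Comparison with \eqref{eq:kernel} gives (3).
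\end{proof}

\section{Spin-Weighted Correlations of the Ising Model}\label{sec:basic}

\subsection{The critical kernel}\label{sec:crit}
Fix the set $A$ of all spin and disorder positions. A \emph{label} is one of the symbols $\psi_z$, $\psi_z^*$, or
\[
\nu_a=\lim_{z\to a}e^{-i\pi/4}\sqrt{z-a}\,\psi_z\qquad(a\in A),
\]
so that $\mu_a=\sigma_a\nu_a$. We let $\Psi,\Psi'$ stand for $\psi$ or $\psi^*$. For labels $p,q$ put
\[
P_0(p,q)=P_0^A(p,q)=\cf{\sigma_A\,pq}_0/\cf{\sigma_A}_0 .
\]
We use the following facts from \cite[Sections 3, 5 and 6]{CHI2}, written in the conventions of Section~\ref{sec:isingdef}.
\begin{itemize}
\item[(C1)] The critical correlations satisfy \eqref{eq:basic}, the Pfaffian rule and \eqref{eq:fusion} with $\alpha=0$. They are smooth at distinct insertion points, and $\cf{\sigma_A}_0>0$.
\item[(C2)] $P_0$ is antisymmetric. Off $A$, the function $P_0(\psi_z,\psi_w)$ is holomorphic apart from the pole $2/(z-w)$, and $P_0(\psi_z,\psi_w^*)$ is holomorphic in $(z,\bar w)$, also at $z=w$.
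\item[(C3)] If $X$ is a product of spins and energies away from $a$, then as $z\to a$,
\[
-e^{i\pi/4}\sqrt{z-a}\,\cf{\mu_a\psi_zX}_0=\cf{\sigma_aX}_0+4(z-a)\,\partial_a\cf{\sigma_aX}_0+O(|z-a|^2).
\]
\end{itemize}
Let $\omega(z)=1+\sum_{a\in A}|z-a|^{-1/2}$. It is bounded in $L^s(\Omega)$ for each $s<4$, uniformly in the positions of the spins.

\begin{lemma}\label{le:crit}
With constants independent of the positions of the spins,
\begin{gather}
\big|P_0^A(\Psi_z,\Psi_w')^2-P_0^\emptyset(\Psi_z,\Psi_w')^2\big|\le C\omega(z)^2\omega(w)^2,\label{eq:sq}\\
|P_0(\Psi_z,\Psi_w')|\le C\big(|z-w|^{-1}+\omega(z)\omega(w)\big),\qquad|P_0(\nu_a,\Psi_w)|\le C\omega(w).\label{eq:bd}
\end{gather}
For $z,w\in K$ we also have $|P_0(\psi_z,\psi_w^*)|\le C\omega(z)\omega(w)$. If one point $a\in A$ tends to $\partial\Omega$, then $P_0^A(\Psi_z,\Psi_w')\to P_0^{A\setminus a}(\Psi_z,\Psi_w')$ wherever the limit is finite.
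\end{lemma}

In the last claim we work in a simply connected $\Omega'\Subset\Omega$ containing $K$ and $A\setminus a$. The two double covers agree over $\Omega'$ once $a$ has left it.

\begin{proof}
Let $D,D'\in\{4i\sqrt\pi\,\partial,\,-4i\sqrt\pi\,\bar\partial\}$ correspond to $\Psi,\Psi'$. Proposition~\ref{pr:crit} and \eqref{eq:gff} give
\begin{equation}\label{eq:explicit}
P_0^A(\Psi_z,\Psi_w')^2=D_zD_w'G(z,w)-\pi\sum_{a,a'\in A}\mathbf E[\xi_a\xi_{a'}]\,D_zG(z,a)\,D_w'G(w,a').
\end{equation}
Here $\mathbf E$ averages over signs $\xi\in\{\pm1\}^A$ with probabilities proportional to the exponential of $-\frac\pi2\sum_{a\ne a'}\xi_a\xi_{a'}G(a,a')$. Mapping $\Omega$ conformally to the disk, we see that $|\nabla_zG|\le C|z-w|^{-1}$ and $|\nabla_z\nabla_wG|\le C|z-w|^{-2}$. Also $\partial_z\bar\partial_wG$ is bounded on $K\times K$ off the diagonal. All the bounds follow, the one for $\nu_a$ by letting $z\to a$.

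As $a\to\partial\Omega$, the function $G(\cdot,a)$ and its gradient tend to $0$ locally uniformly. So the squares \eqref{eq:explicit} converge to those for $A\setminus a$. By (C2) and Montel's theorem, every subsequential limit of $P_0^A$ equals $P_0^{A\setminus a}$ up to a global sign. For $\psi\psi$ the pole fixes the sign. For $\psi\psi^*$ the sign is fixed on the diagonal, because $\frac i2P_0^A(\psi_w,\psi_w^*)=\cf{\sigma_A\epsilon_w}_0/\cf{\sigma_A}_0$ is positive for every $A$, by Proposition~\ref{pr:crit} and \eqref{eq:gff}.
\end{proof}

\subsection{Existence and uniqueness}
Uniqueness is proved as in \cite{PVW}, with the primitive of $f^2$ introduced by Smirnov \cite{Smirnov}.

\begin{lemma}\label{le:unique}
Let $f$ be a spinor with \textup{(RH)}, and with \textup{(S)} on $A$. Suppose that $f$ is $\alpha$-holomorphic, except possibly at a point $w\notin A$ where it is $o(|z-w|^{-1})$. Then $f=0$.
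\end{lemma}

\begin{proof}
Testing with cutoff functions shows that the equation holds weakly across $w$, so $f$ is smooth there. Near $a\in A$, the function $e^{-i\pi/4}\sqrt{z-a}\,f$ is bounded and has a bounded $\bar\partial$-derivative. It is therefore H\"older continuous with exponent $\frac12$. Let $r_a\in\R$ be its value at $a$. Then $f^2=ir_a^2/(z-a)+O(|z-a|^{-1/2})$, and $f^2$ is bounded near $a$ if $r_a=0$.

Since $d(f^2dz)=4\alpha|f|^2\,dx\wedge dy$ is real, the form $\Im(f^2dz)$ is closed. Its periods around the points of $A$ vanish, so it equals $dh$ for a function $h$. By (RH) we can take $h=0$ on $\partial\Omega$, and the inner normal derivative of $h$ is $|f|^2\ge0$.

We have $\Delta h=-4\alpha|\nabla h|$, which we view as a linear equation with a bounded drift. If $r_a=0$, then $h$ is Lipschitz near $a$ and the equation holds weakly across $a$. If $r_a\ne0$, then $h\to-\infty$ at $a$. By the strong maximum principle \cite[Theorem 8.19]{GT}, either $h=0$ or $h<0$ throughout $\Omega$. In the second case the inner normal derivative would be negative, by Hopf's lemma \cite[Lemma 3.4]{GT}. Hence $h=0$ and $f=0$.
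\end{proof}

To integrate spinors, choose a sheet by cutting along horizontal half-lines that start at the points of $A$. At almost every point, this choice varies continuously with $A$. Each integrand below is quadratic in spinors at the integration point, so the choice does not affect the results.

Let $L^s=L^s(K;\C^2)$, with the bilinear pairing $(\cdot,\cdot)$. We write $P_0(p,\cdot)$ for the vector function $x\mapsto(P_0(p,\psi_x),P_0(p,\psi_x^*))$, and similarly $P_0(\cdot,q)$. With $\lambda=-\alpha/\pi$, define
\[
\sP F(x)=\big((P_0(\psi_x,\cdot),F),\,(P_0(\psi_x^*,\cdot),F)\big),\qquad
\sM F=\tfrac i2\lambda\,(F_2,-F_1).
\]
Both operators are antisymmetric for the pairing. The Pfaffian rule shows that
\begin{equation}\label{eq:first}
\big(P_0(p,\cdot),\sM P_0(\cdot,q)\big)=\int\lambda(x)\,\cf{pq;\epsilon_x}^A\,dx,\qquad\text{where }\cf{X}^A=\cf{\sigma_AX}_0/\cf{\sigma_A}_0 .
\end{equation}

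\begin{lemma}\label{le:op}
The operator $\sP:L^{3/2}\to L^3$ is compact. It is norm continuous in $A$, also when one spin tends to $\partial\Omega$. The operator $1-\sP\sM$ is invertible on $L^3$.
\end{lemma}

\begin{proof}
By Young's inequality, convolution with a function in $L^{3/2}$ maps $L^{3/2}$ to $L^3$. A kernel in $L^3(K\times K)$ defines a compact operator between these spaces, whose norm is at most the norm of the kernel. So the majorant in \eqref{eq:bd} defines a bounded operator.

Truncate the modulus of the kernel at height $N$. By \eqref{eq:bd}, the part removed is dominated by a convolution kernel that is small in $L^{3/2}$, plus a kernel that is small in $L^3(K\times K)$. Both bounds are uniform in $A$ as $N\to\infty$. The truncated kernel is bounded and depends continuously on $A$ almost everywhere, by (C1) and Lemma~\ref{le:crit}. This proves the first two claims.

Next, if $F\in L^{3/2}$ belongs to $L^3$ near $a\in A$, then
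\begin{equation}\label{eq:nu}
e^{-i\pi/4}\sqrt{z-a}\,\big(P_0(\psi_z,\cdot),F\big)\to\big(P_0(\nu_a,\cdot),F\big)\qquad(z\to a).
\end{equation}
Indeed, the integrand is at most $C(|z-a|^{1/2}|z-x|^{-1}+\omega(x))|F(x)|$. The first term has integral $O(|z-a|^{1/2})$, and the second is integrable.

For $F=(f,\bar f)\in L^{3/2}$, the first component of $\sP\sM F$ is the restriction to $K$ of the spinor
\begin{equation}\label{eq:Tf}
Tf(z)=\int\lambda(x)\,P_0\big(\psi_z,\psi_x^{[-if(x)]}\big)\,dx .
\end{equation}
This is a real superposition of critical basic correlations. So it satisfies (RH), and by \eqref{eq:nu} it satisfies (S) at $a$ if $f\in L^3$ near $a$. Since $\bar\partial_zP_0(\psi_z,\psi_x^{[\eta]})=\pi\bar\eta\,\delta_x$, we also have $\bar\partial\,Tf=-i\alpha\bar f$ off $A$.

The operator $\sP\sM$ commutes with $(F_1,F_2)\mapsto(\bar F_2,\bar F_1)$. Hence the kernel of $1-\sP\sM$ is spanned by vectors $(f,\bar f)$ with $f=Tf$. For such a vector, $Tf=0$ by Lemma~\ref{le:unique}. The Fredholm alternative gives the last claim.
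\end{proof}

Put $\sG=(1-\sP\sM)^{-1}\sP:L^{3/2}\to L^3$. For labels at distinct points, define
\begin{equation}\label{eq:P}
P_\alpha(p,q)=P_0(p,q)+\big(P_0(p,\cdot),\sM P_0(\cdot,q)\big)+\big(P_0(p,\cdot),\sM\sG\sM P_0(\cdot,q)\big).
\end{equation}
By \eqref{eq:bd},
\begin{equation}\label{eq:norm}
\|P_0(\Psi_z,\cdot)\|_{3/2}\le C\omega(z),\qquad\|P_0(\nu_a,\cdot)\|_3\le C,
\end{equation}
so all terms are finite. For small masses, \eqref{eq:P} is the Neumann series used in \cite{PVW}.

\begin{proposition}\label{pr:basic}
The function $P_\alpha$ is antisymmetric. The problems \eqref{eq:basic} have the unique solutions $P_\alpha(\psi_z,\psi_w^{[\eta]})$ and $P_\alpha(\nu_a,\psi_z)$. Moreover, $e^{-i\pi/4}\sqrt{z-a}\,P_\alpha(\psi_z,q)\to P_\alpha(\nu_a,q)$ as $z\to a$, for every label $q\ne\nu_a$.
\end{proposition}

\begin{proof}
The operators $\sM$ and $\sM\sG\sM$ are antisymmetric, hence so is $P_\alpha$. Conjugation of $P_\alpha$ exchanges $\psi$ and $\psi^*$, as it does for $P_0$. The last claim is \eqref{eq:nu}.

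Since $\sG=\sP+\sP\sM\sG$, formula \eqref{eq:P} gives
\[
P_\alpha(p,q)=P_0(p,q)+\big(P_0(p,\cdot),\sM P_\alpha(\cdot,q)\big).
\]
Take $q=\psi_w^{[\eta]}$ or $q=\nu_a$, and put $f(z)=P_\alpha(\psi_z,q)$. The identity then reads $f=P_0(\psi_z,q)+Tf$. By the properties of \eqref{eq:Tf}, $f$ is $\alpha$-holomorphic and satisfies (RH), and $Tf$ satisfies (S) at each point of $A$.

It remains to check that $Tf$ does not change the prescribed singularity. For $q=\psi_w^{[\eta]}$, the last two terms of \eqref{eq:P} are $O(|\log|z-w||)$ near $w$, so (F) holds. For $q=\nu_a$, the limit in (S) for $Tf$ at $a$ is
\[
\big(P_0(\nu_a,\cdot),(\sM+\sM\sG\sM)P_0(\cdot,\nu_a)\big),
\]
which vanishes by antisymmetry. So $-f=P_\alpha(\nu_a,\psi_z)$ satisfies (D). Uniqueness follows from Lemma~\ref{le:unique}, applied to the difference of two solutions.
\end{proof}

\subsection{Energy insertions}
Enlarge $K$ so that it contains the insertion points. By \eqref{eq:first}, the counterterm in \eqref{eq:fusion} is minus the middle term of \eqref{eq:P} for $A=\emptyset$, $p=\psi_z$ and $q=\psi_w^*$. Near a point $w\notin A$, the difference $P_0^A-P_0^\emptyset$ is bounded, by (C2). So after this subtraction the integrand is $O(|z-x|^{-1}+|w-x|^{-1}+\omega(x)^2)$, which is uniformly integrable as $z\to w$. The last term of \eqref{eq:P} is continuous across $z=w$, because $P_0(\psi_z,\cdot)$ is continuous in $L^{3/2}$. Hence the limit in \eqref{eq:fusion} exists, and $\cf{\sigma_A\epsilon_w}_\alpha/\cf{\sigma_A}_\alpha$ equals
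\begin{equation}\label{eq:E}
E_\alpha^A(w)=\tfrac i2P_0(\psi_w,\psi_w^*)+\int\lambda(x)\,\kappa(w,x)\,dx+\tfrac i2\big(P_0(\psi_w,\cdot),\sM\sG\sM P_0(\cdot,\psi_w^*)\big).
\end{equation}
Here $\kappa(w,x)=\cf{\epsilon_w;\epsilon_x}^A-\cf{\epsilon_w;\epsilon_x}^\emptyset$, and the Pfaffian rule gives
\[
\cf{\epsilon_w;\epsilon_x}^A=\tfrac14\big(|P_0^A(\psi_w,\psi_x)|^2-|P_0^A(\psi_w,\psi_x^*)|^2\big).
\]
By Lemma~\ref{le:crit} and \eqref{eq:norm},
\begin{equation}\label{eq:Ebd}
|\kappa(w,x)|\le C\omega(w)^2\omega(x)^2,\qquad|E_\alpha^A(w)|\le C(1+\|\sG\|)\,\omega(w)^2 .
\end{equation}

A Pfaffian is affine in each entry, so a counterterm in \eqref{eq:fusion} just shifts one entry. Thus all spin-weighted correlations exist and have the following form. Let $X$ be a product of primary fields whose spins and disorders occupy $A$. Replace each $\mu_a$ by $\sigma_a\nu_a$ and each $\epsilon_w$ by $\frac i2\psi_w\psi_w^*$. Then $\cf X_\alpha/\cf{\sigma_A}_\alpha$ is the Pfaffian of $P_\alpha$ over the resulting labels, times a factor $\frac i2$ for each energy, with the convention that $\frac i2P_\alpha(\psi_w,\psi_w^*)$ means $E_\alpha^A(w)$.

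Our candidate for $\log(\cf{\sigma_A}_\alpha/\cf{\sigma_A}_0)$ is the real number
\begin{equation}\label{eq:L}
L_\alpha(A)=\int_0^1dm\int\lambda(w)\big(E_{m\alpha}^A(w)-E_{m\alpha}^\emptyset(w)\big)\,dw .
\end{equation}

\begin{lemma}\label{le:cont}
The quantities $P_\alpha(p,q)$, $E_\alpha^A(w)$ and $L_\alpha(A)$ are jointly continuous in the distinct insertion points and in $\alpha$, under bounded almost everywhere convergence of masses supported in $K$. With $m\alpha$ in place of $\alpha$, they extend holomorphically in $m$, and jointly continuously, to a neighborhood of $\R$ that is locally uniform in the insertion points. Finally, $L_\alpha(A)\to L_\alpha(A\setminus a)$ as $a\to\partial\Omega$.
\end{lemma}

\begin{proof}
The norm of $\sM:L^3\to L^{3/2}$ is at most $C\|\alpha\|_{L^3}$. By Lemma~\ref{le:op}, $\sG$ is therefore norm continuous in $(A,\alpha)$. Invertibility is an open condition, so $\sG$ extends holomorphically to $m$ near $\R$.

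The vectors $\sM P_0(p,\cdot)$, and the integrands in the middle terms of \eqref{eq:P} and \eqref{eq:E}, vary continuously almost everywhere and stay bounded in $L^{5/3}$. So they vary continuously in $L^{3/2}$. This proves the claims for $P_\alpha$ and $E_\alpha$. By \eqref{eq:Ebd}, the integrand in \eqref{eq:L} also stays bounded in $L^{5/3}$, which proves the claims for $L_\alpha$. The same argument applies when $a\to\partial\Omega$, by Lemmas~\ref{le:crit} and~\ref{le:op}.
\end{proof}

\section{Taylor Coefficients and Pure Spins -- Proof of Theorem~\ref{th:ising}}\label{sec:coef}

\subsection{The coefficients}
Let $\mathcal F_\alpha$ be a function of the mass and of some insertion points. We say that it \emph{has kernels} $k_n$ if
\[
\partial_m^n\big|_{m=0}\,\mathcal F_{m\alpha}=\int k_n(x)\prod_j\lambda(x_j)\,dx,
\]
where $k_n$ is symmetric and its norm in $L^1(K^n)$ is locally bounded in the insertion points. Its \emph{jet} at distinct points $x=(x_1,\dots,x_n)$ is
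\[
\mathcal F[x]=\sum_{I\subset\{1,\dots,n\}}k_{|I|}(x_I)\prod_{j\in I}s_j,\qquad s_j^2=0 .
\]
In other words, we substitute $\sum_js_j\delta_{x_j}$ for $\lambda$ in the power series. This is Ruelle's algebraic formalism \cite[Section 4.4]{Ruelle}. By the Leibniz rule, sums, products and exponentials of functions with kernels again have kernels, and taking jets commutes with these operations. Integrability is preserved because different factors use different variables $x_j$.

Put $\Pi=\prod_j(1+s_j\epsilon_{x_j})$. For a product $X$ of primary fields, let $X^\circ$ be obtained by replacing each $\epsilon_w$ with $\epsilon_w-\sum_js_j\cf{\epsilon_w;\epsilon_{x_j}}_0$.

\begin{lemma}\label{le:jet}
The functions $\cf X_\alpha/\cf{\sigma_A}_\alpha$ and $L_\alpha(A)$ have kernels, and their jets are
\[
\frac{\cf{X^\circ\Pi}_0}{\cf{\sigma_A\Pi}_0}\qquad\text{and}\qquad
\log\frac{\cf{\sigma_A\Pi}_0}{\cf{\sigma_A}_0\cf\Pi_0}.
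\]
\end{lemma}

\begin{proof}
Expand $\sG$ in its Neumann series. The term of order $n$ in \eqref{eq:P} is an integral over a chain of $n+1$ factors $P_0$ from $p$ to $q$. It converges absolutely, by \eqref{eq:norm} and because the majorant in \eqref{eq:bd} maps $L^{3/2}$ to $L^3$. The same holds in \eqref{eq:E}, where the kernels have $L^1$ norm at most $C_n\omega(w)^2$. Therefore $P_\alpha$, $E_\alpha$, their Pfaffians and $L_\alpha$ all have kernels.

Let $P[x](p,q)$ be the sum of the chains from $p$ to $q$ through distinct points $x_j$, that is, the jet of $P_\alpha(p,q)$. This finite sum also makes sense for $(p,q)=(\psi_w,\psi_w^*)$, and by \eqref{eq:E},
\begin{equation}\label{eq:Ejet}
E^A[x](w)=\tfrac i2P[x](\psi_w,\psi_w^*)-\sum_js_j\cf{\epsilon_w;\epsilon_{x_j}}_0 .
\end{equation}

For a product $Y$ of labels put $\Lambda(Y)=\cf{Y\Pi}^A$, and let $\Lambda_j$ be the same with the $j$-th factor of $\Pi$ omitted. Let $Y=q_1\cdots q_r$, and expand the Pfaffians in $\Lambda(pY)$ along $p$. Either $p$ is paired with some $q_i$, or it is paired with a fermion in some $\epsilon_{x_j}=\frac i2\psi_{x_j}\psi_{x_j}^*$. The second case contributes
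\[
\tfrac i2s_j\big(P_0(p,\psi_{x_j})\,\Lambda_j(\psi_{x_j}^*Y)-P_0(p,\psi_{x_j}^*)\,\Lambda_j(\psi_{x_j}Y)\big).
\]
Repeat this with the new first label, until some $q_i$ is reached. By the definition of $\sM$, this produces exactly the chains in $P[x](p,q_i)$. The omitted factors of $\Pi$ can be put back, since $s_j^2=0$. Hence
\[
\Lambda(pq_1\cdots q_r)=\sum_i(-1)^{i-1}P[x](p,q_i)\,\Lambda\Big(\prod_{l\ne i}q_l\Big).
\]
This is the Pfaffian recursion, so $\Lambda(Y)/\Lambda(1)$ is the Pfaffian of $P[x]$ over $Y$. Together with \eqref{eq:Ejet}, this gives the first jet.

By \eqref{eq:L}, $\partial_mL_{m\alpha}=\int\lambda\,(E_{m\alpha}^A-E_{m\alpha}^\emptyset)$. The counterterms cancel in this difference. So the jet of $(E^A-E^\emptyset)(x_n)$ at $x_1,\dots,x_{n-1}$ is
\[
\frac{\cf{\sigma_A\epsilon_{x_n}\Pi'}_0}{\cf{\sigma_A\Pi'}_0}-\frac{\cf{\epsilon_{x_n}\Pi'}_0}{\cf{\Pi'}_0},\qquad\Pi'=\prod_{j<n}(1+s_j\epsilon_{x_j}).
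\]
This is the coefficient of $s_n$ in $\log(\cf{\sigma_A\Pi}_0/\cf\Pi_0)$. Its coefficient of $s_1\cdots s_{n-1}$ is thus symmetric in $x_1,\dots,x_n$, and is the $n$-th kernel of $L_\alpha$. This gives the second jet.
\end{proof}

\subsection{Pure spin correlations}
We show that $L_\alpha$ is a primitive of the form in \eqref{eq:defspin}. This is easy when the mass vanishes near the path. The general case follows by cutting the mass off along a line.

\begin{proposition}\label{pr:spin}
The expansion \eqref{eq:defA} holds, and $\cA^\alpha(a)$ is continuous in $a$. As a function of $a\in A$, with the other spins fixed,
\begin{equation}\label{eq:dL}
dL_\alpha=\Re\big[(\cA^\alpha(a)-\cA^0(a))\,da\big].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a formula for $\cA^\alpha$.} Put $\zeta=z-a$ and $u(z)=-e^{i\pi/4}\sqrt\zeta\,P_\alpha(\nu_a,\psi_z)$. By \eqref{eq:bd} and \eqref{eq:P}, $u$ is bounded near $a$. It satisfies
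\[
u(a)=1,\qquad\bar\partial u=\alpha\bar u\,\zeta/|\zeta| .
\]
So $u$ is H\"older continuous with exponent $\frac12$ on a small closed disk $B$ centered at $a$. Its H\"older norm is bounded in terms of $\|\alpha\|_\infty$ and $\|\sG\|$, locally uniformly in $a$.

The function $u-2\alpha(a)|\zeta|$ has $\bar\partial$-derivative $(\alpha\bar u-\alpha(a))\,\zeta/|\zeta|$, which is H\"older continuous and vanishes at $a$. This function is therefore $C^1$, and \eqref{eq:defA} follows. Differentiating the Cauchy--Pompeiu formula at $a$ gives
\begin{equation}\label{eq:Aform}
2\cA^\alpha(a)=\frac1{2\pi i}\oint_{\partial B}\frac{u}{\zeta^2}\,dz-\frac1\pi\int_B\frac{\alpha\,(\bar u-1)}{\zeta|\zeta|}-\frac1\pi\int_B\frac{\alpha-\alpha(a)}{\zeta|\zeta|}.
\end{equation}
The area integrands are $O(|\zeta|^{-3/2})$. So $\cA^\alpha$ is continuous, by Lemma~\ref{le:cont}. It now suffices to prove the integrated form of \eqref{eq:dL} along a closed segment $I\subset\Omega$ that avoids the other spins.

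\emph{Step 2: masses that vanish near $I$.} Take the radius of $B$ so small that $\alpha=0$ on $B$ for all $a\in I$. Only the contour integral in \eqref{eq:Aform} remains. Hence $\cA^{m\alpha}(a)$ is analytic in $m$ and has kernels, uniformly for $a\in I$. For points $x_j\in\operatorname{supp}\alpha$, Lemma~\ref{le:jet} and (C3) give
\[
u[x](z)=1+4\zeta\,\partial_a\log\cf{\sigma_A\Pi}_0+O(|\zeta|^2),
\]
and the left side is holomorphic in $B$. Using Lemma~\ref{le:jet} again, we find
\[
(\cA^\alpha-\cA^0)[x]=2\,\partial_aL[x].
\]
The coefficients of $L[x]$ are real, so this is \eqref{eq:dL} for the kernels. Integrate it over $a\in I$ and against $\prod_j\lambda(x_j)$, using Fubini's theorem. We find that the two sides of the integrated identity, for the mass $m\alpha$, have the same Taylor series at $m=0$. Both are analytic on $\R$, so they agree at $m=1$.

\emph{Step 3: general masses.} Let $\tau$ be the unit direction of $I$, and write $\zeta=\tau(\xi+i\eta)$ with $\xi,\eta$ real. For $a\in I$, the number $\eta$ is the signed distance from $z$ to the line through $I$, so it does not depend on $a$. Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Step 2 applies to $\alpha_N=\theta(N\eta)\,\alpha$, and $\alpha_N\to\alpha$ boundedly almost everywhere. By Lemma~\ref{le:cont}, $L_{\alpha_N}\to L_\alpha$. It remains to show that $\Re[\tau\cA^{\alpha_N}]\to\Re[\tau\cA^\alpha]$ boundedly on $I$.

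The first two terms of \eqref{eq:Aform} converge boundedly, by Lemma~\ref{le:cont} and the uniform H\"older bound. In the third term, $\Re[\tau/(\zeta|\zeta|)]=\xi/|\zeta|^3$ is odd in $\xi$. So we may replace the constant $\alpha_N(a)$ by $\alpha_N(a+i\tau\eta)$, which gives
\[
\Re\int_B\tau\,\frac{\alpha_N-\alpha_N(a)}{\zeta|\zeta|}=\int_B\theta(N\eta)\,\big(\alpha(z)-\alpha(a+i\tau\eta)\big)\,\frac{\xi}{|\zeta|^3}.
\]
The same identity holds for $\alpha$, without the factor $\theta$. The integrand is at most $\|\nabla\alpha\|_\infty/|\zeta|$, so dominated convergence finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ising}}
\begin{proof}
By Proposition~\ref{pr:spin} and the last claim of Lemma~\ref{le:cont}, the exponent in \eqref{eq:defspin} equals $L_\alpha(A)-L_\alpha(A\setminus a)$. This holds for every starting point on $\partial\Omega$ and every path that avoids the other spins. Since $L_\alpha(\emptyset)=0$, the recursion \eqref{eq:defspin} has the solution
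\[
\cf{\sigma_A}_\alpha=\cf{\sigma_A}_0\,e^{L_\alpha(A)},
\]
whatever the order of the spins. The spin-weighted correlations were constructed in Section~\ref{sec:basic} as Pfaffians of $P_\alpha$ and $E_\alpha$. So all correlations exist, and Lemma~\ref{le:cont} gives (1) and (2). The choices of sheets and square roots affect only signs, which cancel in \eqref{eq:double}.

Multiplying the first jet in Lemma~\ref{le:jet} by $\cf{\sigma_A}_0$ and by the exponential of the second, we see that $\cf X_\alpha$ has kernels, with jet $\cf{X^\circ\Pi}_0/\cf\Pi_0$. Insert this in \eqref{eq:double}. Since $s_j^2=0$ and $\cf{\cE_w;\cE_x}_0=2\cf{\epsilon_w;\epsilon_x}_0$, we have
\[
\Pi\widetilde\Pi=\prod_j(1+s_j\cE_{x_j}),\qquad\epsilon_w^\circ+\tilde\epsilon_w^\circ=\cE_w^\circ .
\]
Hence $\sI_\alpha$ has kernels, and its jet is the quotient in \eqref{eq:kernel}. This is (3).
\end{proof}

\end{document}
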